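\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks[2]

\begin{document}
\title[The Stokes spectral inequality in convex and DC domains]
{The spectral inequality for the Stokes operator in
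three-dimensional convex and DC domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded convex domain in $\R^3$ or, more generally,
a bounded domain whose boundary is locally the graph of a difference
of convex functions.
We prove the Lebeau--Robbiano spectral inequality for the Dirichlet
Stokes operator on $\Omega$, with a constant of the sharp order
$e^{C\sqrt\Lambda}$ and with observation on any set of positive measure.
It follows that the Stokes system is null controllable in every time $T$
at cost $e^{C/T}$, and that the Navier--Stokes system is locally null
controllable.
Smallness is carried across faces and edges by Liouville theorems with
exponential weights, and the vertices are removed by a virial inequality.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain.
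For $\Lambda>0$, let $X_\Lambda$ be the linear span of all solutions
$v\in H^1_0(\Omega;\R^3)$ of
\begin{equation}\label{eq:eigen}
 \left\{\begin{aligned}
 -\Delta v+\nabla p&=\mu v&&\text{in }\Omega,\\
 \div v&=0&&\text{in }\Omega,\\
 v&=0&&\text{on }\partial\Omega,
 \end{aligned}\right.
 \qquad \mu\leq\Lambda .
\end{equation}
We ask how small a normalized element of $X_\Lambda$ can be on a fixed
subset $\omega$ of $\Omega$.
A lower bound of order $e^{-C\sqrt\Lambda}$ allows one to bring a Stokes
flow to rest, in any positive time, by a force acting in $\omega$.

For the Laplacian on a smooth domain, this bound goes back to Lebeau and
Robbiano \cite{LR}, Lebeau and Zuazua \cite{LZ}, and Jerison and Lebeau
\cite{JL}.
For the no-slip Stokes and Navier--Stokes systems on regular domains,
controllability was obtained from parabolic Carleman estimates by
Imanuvilov \cite{Im} and by Fern\'andez-Cara, Guerrero, Imanuvilov and
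Puel \cite{FGIP}.
Chaves-Silva and Lebeau \cite{CL} proved the spectral inequality for
\eqref{eq:eigen} and deduced the control cost $e^{C/T}$.
Chaves-Silva, Souza and Zhang \cite{CSZ} extended it to observation sets
of positive measure.
See \cite{CFS,LdT,HS} for recent work on fewer controls and on coupled
systems.
The spectral inequalities of \cite{CL,CSZ} are proved for smooth
boundaries.

On nonsmooth domains, much more is known for the Laplacian than for the
Stokes operator.
Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} proved the scalar spectral
inequality on locally star-shaped Lipschitz domains, and in particular on
all bounded convex domains.
Their boundary estimate comes from the monotonicity of the frequency of
harmonic functions, and no such formula is known in the presence of a
pressure.
The method of \cite{CL}, on the other hand, uses pseudodifferential
calculus along the boundary.
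It does not apply to a general convex domain, whose edges and vertices may
be dense in the boundary.
To our knowledge, both the spectral inequality and the null controllability
of the no-slip Stokes system have been open on such domains.
Here we settle both questions in dimension three.

We call $\Omega$ a \emph{DC domain} if near each boundary point, after a
rigid motion, it coincides with
\begin{equation}\label{eq:DC}
 \{x_3>\psi(x_1,x_2)\},\qquad \psi=\psi^1-\psi^2,
\end{equation}
where $\psi^1,\psi^2$ are convex Lipschitz functions on $\R^2$.
Examples are all bounded convex domains, $C^{1,1}$ domains and Lipschitz
polyhedra.
The class is preserved when finitely many disjoint compact convex bodies
are removed from the interior of the domain.
The main result of the paper reads as follows.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded connected DC domain, and let
$\omega\subset\Omega$ be a measurable set of positive measure.
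There is $C=C(\Omega,\omega)$ such that
\begin{equation}\label{eq:main}
 \|u\|_{L^2(\Omega)}\leq Ce^{C\sqrt\Lambda}\|u\|_{L^1(\omega)}
 \qquad\text{for all }\Lambda>0\text{ and }u\in X_\Lambda .
\end{equation}
\end{thm}

The order $\sqrt\Lambda$ cannot be lowered, even in the unit ball.
There $x\times\nabla\varphi$ solves \eqref{eq:eigen} with $p=0$ whenever
$\varphi$ is a Dirichlet eigenfunction of the Laplacian.
The whispering gallery modes give normalized solutions of size
$O(e^{-c\sqrt\mu})$ on $\{|x|<1/2\}$.

We turn to the consequences for control.
Let $V=\{v\in H^1_0(\Omega;\R^3):\div v=0\}$, let $L^2_\sigma$ be its
closure in $L^2$, and let $\mathbb P$ be the orthogonal projection onto
$L^2_\sigma$.
The Stokes operator $A$ is the self-adjoint operator on $L^2_\sigma$
associated with the form $\int_\Omega\nabla u:\nabla v$ on $V$.

\begin{cor}\label{cor:control}
For $\Omega$ and $\omega$ as in Theorem \ref{thm:main}, there is $C$ such
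that the following hold for all $0<T\leq1$.
\begin{enumerate}
\item[(i)] For every $y_0\in L^2_\sigma$ there is $f$ with
$\|f\|_{L^\infty(\omega\times(0,T))}\leq e^{C/T}\|y_0\|_{L^2}$ such that
the solution of $y'+Ay=\mathbb P(1_\omega f)$, $y(0)=y_0$, satisfies
$y(T)=0$.
\item[(ii)] If $\|y_0\|_V\leq e^{-C/T}$, there are
$f\in L^\infty(\omega\times(0,T))$ and
$y\in H^1(0,T;L^2_\sigma)\cap L^2(0,T;D(A))$ with
\[
 y'+Ay+\mathbb P(y\cdot\nabla y)=\mathbb P(1_\omega f),
 \qquad y(0)=y_0,\qquad y(T)=0 .
\]
\end{enumerate}
\end{cor}

Part (i) follows by the telescoping argument of \cite{Mi,AEWZ}.
For $z(t)=e^{-tA}z_0$ and $s<t$, Theorem \ref{thm:main} gives
\[
 \|z(t)\|_{L^2}\leq Ce^{C\sqrt\Lambda}
 \big(\|z(t)\|_{L^1(\omega)}+e^{-\Lambda(t-s)}\|z(s)\|_{L^2}\big).
\]
Put $t_j=2^{-j}T$, take $s=t_{j+1}$ and $\sqrt\Lambda=K/t_j$, and average
over $\frac34t_j<t<t_j$.
For a large fixed $K$ we obtain, with some $C_1$,
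\[
 e^{-C_1/t_j}\|z(t_j)\|_{L^2}-e^{-C_1/t_{j+1}}\|z(t_{j+1})\|_{L^2}
 \leq\int_{t_{j+1}}^{t_j}\|z(t)\|_{L^1(\omega)}\,dt .
\]
Hence $\|z(T)\|_{L^2}\leq e^{C_1/T}\|z\|_{L^1(\omega\times(0,T))}$, which
is the dual form of (i).

For (ii) we iterate in time, in the spirit of \cite{LTT}.
On a bounded Lipschitz domain in $\R^3$ one has
$D(A)\subset W^{1,3}(\Omega)$; see \cite{BS,MW}.
Thus
$\|y\cdot\nabla\tilde y\|_{L^2L^2}\leq
C\|y\|_{L^\infty V}\|\tilde y\|_{L^2D(A)}$.
Divide $(0,T)$ into consecutive intervals of lengths $T_j=c2^{-j/2}T$,
$j\geq0$.
On the $j$th interval, use the control given by (i) for the state $y_j$ at
its left endpoint.
If $e^{C/T_j}\|y_j\|_V$ is small, the contraction principle gives a
Navier--Stokes solution which differs quadratically from the Stokes
solution, so that $\|y_{j+1}\|_V\leq e^{C/T_j}\|y_j\|_V^2$.
For large $K$, the bound $\|y_j\|_V\leq\exp(-K2^{j/2}/T)$ therefore passes
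from $j$ to $j+1$.
The norms of the controls and of the solutions are then summable in $j$,
and (ii) follows.

\begin{rem}
The proof uses that, in dimension three, only countably many boundary
points of a DC domain fail to look like a face or an edge.
We make no claim in higher dimensions or for general Lipschitz domains.
\end{rem}

The proof of Theorem \ref{thm:main} is by contradiction.
We encode $u\in X_\Lambda$ by a weighted sequence of its iterates $A^ku$.
This sequence solves a stationary $\ell^2$-valued Stokes system.
If \eqref{eq:main} fails, we get solutions whose vorticity is exponentially
small on a ball, and we study the set $Z$ of points near which the
solutions are not exponentially small.

The main step is a boundary estimate above an arbitrary Lipschitz graph.
A barrier adapted to all scales makes an interior Carleman estimate with
parameter $\tau$ usable up to distance $1/\tau$ from the boundary.
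The remaining layer is absorbed by compactness, provided that a Liouville
theorem with an exponential weight holds in every blow-up of the domain.
We prove this Liouville theorem in a half-space by Fourier analysis.
We then use the boundary estimate itself to prove it in the cylinders that
appear along edges.
This confines $Z$ to the vertices, where a virial inequality shows that no
mass can concentrate.

Several ingredients have earlier sources.
Pseudoconvex weights and the commutator computation are classical
\cite[Chapter 28]{Ho}, and weights convexified scale by scale appear in the
work of Koch and Tataru \cite{KT}.
As in \cite{CL}, we pass through the vorticity and separate low from high
tangential frequencies.
The virial multiplier is that of Morawetz \cite{Mo}; see \cite{CS} for
multiplier identities for the Stokes wave system.
We justify it on a rough boundary by a one-sided difference quotient, as in
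Savar\'e \cite{Sa}.

Section \ref{sec:prelim} sets up the local estimates, the exponential
profiles and the Carleman estimate.
Section \ref{sec:model} deals with interior points and with the half-space.
The boundary estimate and the Liouville theorem for cylinders are in
Section \ref{sec:graph}.
Theorem \ref{thm:main} is proved in Section \ref{sec:bounded}.

\section{Notation and preliminaries}\label{sec:prelim}

All fields are real.
We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$,
$\jp{x}=(1+|x|^2)^{1/2}$ and $B_r=B(0,r)$.
The coordinate vectors are $e_1,e_2,e_3$, and $\phi''$ is the Hessian of
$\phi$.
We denote by $\|\cdot\|_O$ the norm of $L^2(O)$, also for $\ell^2$-valued
fields, and omit $O$ when $O=\R^3$.
The notation $X\lesssim Y$ means $X\leq CY$, and $X\simeq Y$ means
$X\lesssim Y\lesssim X$.
For an $L$-Lipschitz function $\psi$ on $\R^2$, with $L\geq1$, put
\[
 \HH_\psi=\{x_3>\psi(x')\},\qquad P_t=\{|x'|<t,\ |x_3|<4Lt\}.
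\]

\subsection{Local estimates}

A \emph{Stokes field} in an open set $D$, with force $f\in L^2_{\rm loc}$,
is a field $v\in H^1_{\rm loc}(\R^3)$ which vanishes a.e.\ outside $D$ and
satisfies
\[
 -\Delta v+\nabla p=f,\qquad \div v=0\qquad\text{in }D
\]
for some distribution $p$.
It is \emph{homogeneous} if $f=0$.
We use the same terms for fields defined only on an open part of $\R^3$,
and componentwise for $\ell^2$-valued fields.

On a bounded connected Lipschitz domain $O$ one has
\begin{equation}\label{eq:Necas}
 \|p-p_O\|_O\lesssim\|\nabla p\|_{H^{-1}(O)},
\end{equation}
where $p_O$ is the mean of $p$.
If $O$ is star-shaped with respect to a ball, the constant depends only on
the radius of the ball and the diameter of $O$; see \cite[Section III.3]{Ga}.

\begin{lem}[Caccioppoli inequality]\label{lem:Cacc}
Let $\psi(0)=0$, and let $v\in H^1(P_{2R})$ be a Stokes field in $\HH_\psi$
with force $f$. Then
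\[
 \|\nabla v\|_{P_R}\leq C(L)\big(R^{-1}\|v\|_{P_{2R}}+R\|f\|_{P_{2R}}\big).
\]
\end{lem}

\begin{proof}
We recall the argument of \cite{GM}.
Let $R=1$ and $1\leq s<t\leq2$.
The set $O=P_t\cap\HH_\psi$ is star-shaped with respect to $B(3Lte_3,t/4)$,
so $\|p-p_O\|_O\lesssim\|\nabla v\|_{P_t}+\|f\|_{P_t}$.
Test the equation with $\chi^2v$, where $\chi$ is a cutoff between $P_s$
and $P_t$. This gives
\[
 \|\nabla v\|_{P_s}^2\leq\tfrac12\|\nabla v\|_{P_t}^2
 +C(t-s)^{-2}\|v\|_{P_2}^2+C\|f\|_{P_2}^2 ,
\]
and the usual iteration removes the first term on the right.
\end{proof}

Summing squares extends the lemma to $\ell^2$-valued fields.
Now let $S$ be a bounded operator on $\ell^2$, acting on the sequence index
only.
If $u$ is an $\ell^2$-valued Stokes field in $D$ with force $Su$, and
$w=\curl u$, then
\begin{equation}\label{eq:vorticity}
 (\Delta+S)w=0,\qquad \Delta u=-\curl w,\qquad(\Delta+S)\Delta u=0
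 \qquad\text{in }D.
\end{equation}
In particular $u$ is smooth in $D$.
If $\|S\|\leq\tau^2$ and $B(x,2/\tau)\subset D$, rescaling and interior
estimates for the Laplacian give
\begin{equation}\label{eq:interior}
 \|\nabla^jU\|_{B(x,1/\tau)}\leq C_j\tau^j\|U\|_{B(x,2/\tau)},
 \qquad U\in\{u,w\},\quad j\geq0 .
\end{equation}

\subsection{Admissible sequences and their profiles}

We consider two kinds of sequences of domains $D_n$, with limit $D$.
In the first, $D_n=D=\Omega$.
In the second, which we call of \emph{graph type}, $D_n$ coincides with
$\HH_{\psi_n}$ on any fixed ball once $n$ is large, the $\psi_n$ are
$L$-Lipschitz and converge locally uniformly to some $\psi_\infty$, and
$D=\HH_{\psi_\infty}$.

An \emph{admissible sequence} consists of such domains, numbers
$\tau_n\to\infty$, and $\ell^2$-valued Stokes fields $u_n$ in $D_n$ with
force $S_nu_n$, where
\begin{equation}\label{eq:admissible}
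 \|S_n\|=o(\tau_n^2),\qquad \|[S_n^*,S_n]\|=o(\tau_n^3),\qquad
 \|u_n\|_K\leq e^{C_K\tau_n}\ \text{ for compact }K .
\end{equation}
The \emph{profile} of $(u_n)$ is the upper semicontinuous function
\[
 h(x)=\lim_{r\to0}\limsup_{n\to\infty}\frac1{\tau_n}\log\|u_n\|_{B(x,r)}
 \in[-\infty,\infty).
\]
It equals $-\infty$ outside $\overline D$.
The profile of $w_n=\curl u_n$ is defined in the same way and is denoted by
$g$.
By Lemma \ref{lem:Cacc} and \eqref{eq:interior}, the profile of
$\nabla u_n$ is at most $h$; in particular $g\leq h$.
Inside $D$, all derivatives of $u_n$ have profile at most $h$, and all
derivatives of $w_n$ have profile at most $g$.

Let $\phi$ be continuous and let $x$ be an interior point of a compact set
$K$. The definition and a finite covering of $K$ give
\begin{equation}\label{eq:Laplace}
 (h+\phi)(x)\leq
 \limsup_{n\to\infty}\frac1{\tau_n}\log\|e^{\tau_n\phi}u_n\|_K
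 \leq\max_K(h+\phi).
\end{equation}
The same holds for the other profiles.
We drop the index $n$ when no confusion can arise.

\subsection{A Carleman estimate}

\begin{lem}\label{lem:Carleman}
Let $\Phi$ and $\mu>0$ be smooth functions on an open set $O$, and let
$\gamma>0$. Assume that in $O$
\begin{gather}
 \Phi''\geq-\mu I,\qquad
 \Phi''(\nabla\Phi,\nabla\Phi)\geq(1+\gamma)\mu|\nabla\Phi|^2,
 \label{eq:pseudo}\\
 |\Delta^2\Phi|+2|\Delta\mu|+4\mu^2+4\mu\|S\|+\|[S^*,S]\|
 \leq2\gamma\mu|\nabla\Phi|^2 .\label{eq:errors}
\end{gather}
Then every $\ell^2$-valued $v\in C^\infty_c(O)$ satisfies
\[
 2\gamma\int\mu|\nabla\Phi|^2e^{2\Phi}|v|^2\leq\|e^\Phi(\Delta+S)v\|^2 .
\]
\end{lem}

\begin{proof}
Put $z=e^\Phi v$. Then $e^\Phi(\Delta+S)v=T_+z+T_-z$, where
\[
 T_+=\Delta+|\nabla\Phi|^2+\tfrac12(S+S^*),\qquad
 T_-=-2\nabla\Phi\cdot\nabla-\Delta\Phi+\tfrac12(S-S^*)
\]
are symmetric and antisymmetric, respectively.
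Since $S$ and $S^*$ commute with scalar differential operators, integration
by parts gives
\[
 2(T_+z,T_-z)=\int4\Phi''(\nabla z,\nabla z)
 +\big(4\Phi''(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|z|^2
 +\tfrac12[S^*,S]z\cdot z .
\]
Pairing $T_+z$ with $4\mu z$ gives
\[
 4\int\mu|\nabla z|^2\leq\|T_+z\|^2+
 \int\big(4\mu|\nabla\Phi|^2+4\mu^2+4\mu\|S\|+2|\Delta\mu|\big)|z|^2 .
\]
Insert these into $\|T_+z+T_-z\|^2\geq\|T_+z\|^2+2(T_+z,T_-z)$ and use
\eqref{eq:pseudo} and \eqref{eq:errors}.
\end{proof}

A smooth function $\phi$ is a \emph{test weight} at $x_0$ if
$a=\nabla\phi(x_0)\neq0$ and, for some $\mu_0>0$,
\begin{equation}\label{eq:test}
 \phi''(x_0)>-\mu_0I,\qquad \phi''(x_0)(a,a)>\mu_0|a|^2 .
\end{equation}
This property is stable under small $C^2$ perturbations and under
multiplication by positive constants.
For $a\neq0$, an example at $x_0=0$ is
\begin{equation}\label{eq:phi-a}
 \phi^a(x)=a\cdot x+3|a|^{-2}(a\cdot x)^2-|x|^2 .
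\end{equation}
We say that $\phi$ \emph{touches} a profile $f$ at $x_0$ if
$f(x_0)>-\infty$ and $f+\phi$ has a local maximum at $x_0$.
Subtracting $\eps|x-x_0|^2$ from a touching test weight makes the maximum
strict and does not change $\nabla\phi(x_0)$.

\section{The interior and the half-space}\label{sec:model}

\subsection{The interior}

\begin{lem}\label{lem:interior}
Let $f\in\{h,g\}$ be a profile of an admissible sequence.
No test weight touches $f$ at a point of $D$.
Moreover, if $f\leq0$ in $D$ and $f<0$ at one point of $D$, then $f<0$
throughout $D$.
\end{lem}

\begin{proof}
Suppose that $\phi$ touches $f$ at $x_0\in D$, with a strict maximum.
For large $n$, Lemma \ref{lem:Carleman} applies on a fixed small ball about
$x_0$ with $\Phi=\tau\phi$ and $\mu=\mu_0\tau$.
It applies both to $S$ and to the zero operator.
If $\chi$ is a cutoff in this ball with $\chi=1$ near $x_0$, then
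\[
 \tau^{3/2}\|e^{\tau\phi}\chi w\|\lesssim\|e^{\tau\phi}(\Delta+S)(\chi w)\|,
 \qquad
 \tau^3\|e^{\tau\phi}\chi u\|\lesssim
 \|e^{\tau\phi}(\Delta+S)\Delta(\chi u)\| .
\]
By \eqref{eq:vorticity}, the functions on the right are supported in
$\supp\nabla\chi$.
Thus \eqref{eq:Laplace} gives
$(f+\phi)(x_0)\leq\max_{\supp\nabla\chi}(f+\phi)$, a contradiction.

The second assertion follows by Hopf's argument.
If it fails, there is a closed ball $\overline B(y,R)\subset D$ which meets
$\{f=0\}$ at exactly one point $x_0$, with $|x_0-y|=R$.
The function $\phi=|x-y|^{-1}-R^{-1}$ is a test weight at every $x\neq y$.
On a small sphere about $x_0$, the part where $\phi\geq0$ is a compact
subset of $\{f<0\}$.
Hence $f+\eps\phi<0$ on this sphere for small $\eps>0$, while
$(f+\eps\phi)(x_0)=0$.
So $\eps\phi$ touches $f$ inside the sphere, which is impossible.
\end{proof}

\subsection{The half-space}

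We say that a Lipschitz function $\psi$ has the \emph{Liouville property}
for $a\in\R^3$ if every homogeneous Stokes field $v$ in $\HH_\psi$ with
\[
 \jp{x}^{-N}e^{a\cdot x}v\in L^2(\R^3)\qquad\text{for some }N
\]
vanishes identically.

\begin{lem}[Liouville theorems in the half-space]\label{lem:half}
\leavevmode
\begin{enumerate}
\item[(i)] The function $\psi=0$ has the Liouville property for every $a$
with $a_3>0$.
\item[(ii)] If $v$ is a homogeneous Stokes field in $\{x_3>0\}$, and both
$\jp{x}^{-N}e^{-x_3/2}v$ and $\jp{x}^{-N}e^{x_3}\curl v$ belong to $L^2$,
then $v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (ii) put $a=-e_3/2$.
By Lemma \ref{lem:Cacc} and local regularity at a flat boundary
\cite[Chapter IV]{Ga}, $v$ is smooth on $\{x_3\geq0\}$ and
$|\partial^\alpha v|\leq C_\alpha\jp{x}^Ne^{-a\cdot x}$.
Let $w=\curl v$.
Denote by $\hat v(\xi,t)$ and $\hat w(\xi,t)$ the Fourier transforms in $x'$
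of $e^{a'\cdot x'}v(x',t)$ and $e^{a'\cdot x'}w(x',t)$.
These are smooth curves of distributions in $\xi$.
With $\zeta=\xi+ia'$ and $k^2=\zeta_1^2+\zeta_2^2$,
\[
 (\partial_t^2-k^2)\hat w=0,\qquad(\partial_t^2-k^2)^2\hat v=0 .
\]

We use the following observation.
Let $Y(t)$ be a smooth curve of distributions of fixed order on an open set
of frequencies, which together with its $t$-derivatives is
$O((1+t)^Ne^{st})$.
Suppose that $q(\xi,\partial_t)Y=0$, where $q$ is a monic polynomial with
smooth coefficients whose roots all have real part greater than $s$.
Then $Y=0$.
Indeed, write the equation as a first-order system
$\mathbf Y'=M(\xi)\mathbf Y$, so that
$\mathbf Y(0)=e^{-tM(\xi)}\mathbf Y(t)$.
On a compact set of frequencies, $e^{-tM(\xi)}$ and its $\xi$-derivatives
are $O(e^{-s't})$ for some $s'>s$.
Letting $t\to\infty$ gives $\mathbf Y(0)=0$.

Consider an open set on which there is a smooth branch $k\neq0$ with
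$\operatorname{Re}k>-a_3$.
There the observation gives
\[
 (\partial_t+k)\hat w_3=0,\qquad(\partial_t+k)^2\hat v_3=0 .
\]
On $\{x_3=0\}$ we have $w_3=v_3=\partial_3v_3=0$.
Hence $\hat w_3=\hat v_3=0$, that is,
\[
 \zeta_1\hat v_2-\zeta_2\hat v_1=0,\qquad\zeta_1\hat v_1+\zeta_2\hat v_2=0 .
\]
Since $k^2\neq0$, it follows that $\hat v=0$ on this set.

In case (i), this covers all frequencies with $k^2\neq0$.
Near a zero of $k^2$, both roots $\pm k$ have real part greater than
$-a_3$, and the observation applies directly to $\hat v$.

In case (ii), it covers $|\xi|>1/2$.
The harmonic field $w$ and its derivatives are $O(\jp{x}^Ne^{-x_3})$.
The observation with $s=-1$ therefore gives $\hat w=0$ for $|\xi|<1$.
For these frequencies,
$\partial_t\hat v'=i\xi\hat v_3$ and
$\partial_t\hat v_3=-i\xi\cdot\hat v'$, where $v'=(v_1,v_2)$.
As $\hat v(\xi,0)=0$, we again get $\hat v=0$.
\end{proof}

\section{The region above a Lipschitz graph}\label{sec:graph}

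Fix an even function $\eta\in C^\infty_c(\R^2)$ with $\eta\geq0$,
$\int\eta=1$ and support in $\{|z|<1/(8L)\}$.
For an $L$-Lipschitz function $\psi$, put
\[
 F_\psi(x',t)=\int\psi(x'+tz)\eta(z)\,dz,\qquad t>0 .
\]
Then $|\partial_tF_\psi|\leq1/8$ and $|\nabla^jF_\psi|\leq C_jt^{1-j}$ for
$j\geq1$.
Following Lieberman \cite{Li}, we define the regularized distance
$\rho>0$ on $\HH_\psi$ by $\rho+F_\psi(x',\rho)=x_3$.
Implicit differentiation gives
\begin{equation}\label{eq:rho}
 \begin{gathered}
 \rho\simeq x_3-\psi(x'),\qquad
 \nabla\rho=\frac{(-\nabla'F_\psi,1)}{1+\partial_tF_\psi},\qquad
 |\nabla^j\rho|\leq C_j\rho^{1-j},\\
 \rho''(\xi,\xi)=-\frac{F_\psi''(\tilde\xi,\tilde\xi)}{1+\partial_tF_\psi},
 \qquad\tilde\xi=(\xi',\xi\cdot\nabla\rho).
 \end{gathered}
\end{equation}

\subsection{A barrier}

\begin{lem}\label{lem:barrier}
Suppose that
\begin{equation}\label{eq:transversal}
 a\cdot(-\nabla'\psi,1)\geq c_0>0\qquad\text{a.e. in }\{|x'|<2r_0\}.
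\end{equation}
There are smooth positive functions $\beta,m$ on $\HH_\psi$ with
\begin{equation}\label{eq:barrier-der}
 |\nabla^j\beta|+\rho^2|\nabla^jm|\leq C_j\rho^{-j},\qquad j\geq1,
\end{equation}
and with the following property.
If $|x'|<r_0$ and $\rho<r_0$, then $m\simeq\rho^{-2}$ and
\begin{equation}\label{eq:barrier}
 (\beta-k\log\rho)''\geq-mI,\qquad
 (\beta-k\log\rho)''(\nu,\nu)\geq\tfrac75m
\end{equation}
for $k=0,1$ and all unit vectors $\nu$ within distance $c$ of $\pm a/|a|$.
The constants depend only on $L$, $a$ and $c_0$.
\end{lem}

\begin{proof}
For $0<t<r_0$ and a constant $M$ to be chosen, let
\[
 \beta_t(x)=\exp\Big(-M\,\frac{x_3-F_\psi(x',t)}{t}\Big),\qquad
 n_t=(-\nabla'F_\psi(x',t),1).
\]
Then
\[
 \beta_t''=t^{-2}\beta_t\big(M^2n_t\otimes n_t+Mt\,\nabla'^2F_\psi\big),
 \qquad t|\nabla'^2F_\psi|\leq C_0 .
\]
Averaging \eqref{eq:transversal} gives $a\cdot n_t\geq c_0$ for $|x'|<r_0$.
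So $|\nu\cdot n_t|\geq c_0/(2|a|)$ when $\nu$ is close to $\pm a/|a|$.
Fix $M$ with $Mc_0^2\geq12C_0|a|^2$, and set
\[
 \beta_*=\int_0^{r_0}\beta_t\,\frac{dt}t,\qquad
 m_*=C_0M\int_0^{r_0}\beta_t\,\frac{dt}{t^3}.
\]
For $|x'|<r_0$ we obtain $\beta_*''\geq-m_*I$ and
$\beta_*''(\nu,\nu)\geq2m_*$.

Since $|F_\psi(x',t)-\psi(x')|\leq t$, we have
$\beta_t\simeq e^{-M(x_3-\psi(x'))/t}$.
Also $|\nabla^j\beta_t|\leq C_jt^{-j}\beta_t$.
Integration in $t$ gives \eqref{eq:barrier-der} for $\beta_*$ and $m_*$, and
shows that $m_*\simeq\rho^{-2}$ when $\rho<r_0$.
Choose $K$ so that $|(\log\rho)''|\leq Km_*/4$ there.
Then $\beta=K\beta_*$ and $m=\frac54Km_*$ satisfy \eqref{eq:barrier}.
\end{proof}

\subsection{The boundary estimate}

Consider an admissible sequence of graph type with $0\in\partial D$.
A vector $a$ is \emph{transversal} at $0$ if \eqref{eq:transversal} holds
for $\psi=\psi_n$ and all large $n$, with fixed $c_0$ and $r_0$.
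A \emph{limit graph} at $0$ is a locally uniform limit, along a subsequence,
of functions
\[
 x'\mapsto\tau_n\big(\psi_n(y_n'+x'/\tau_n)-\psi_n(y_n')\big),
 \qquad y_n'\to0 .
\]
Part (i) of the next proposition is the boundary counterpart of Lemma
\ref{lem:interior}.
Part (ii) will convert smallness of the vorticity into smallness of the
velocity.

\begin{prop}\label{prop:boundary}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\phi$ be a test weight at $0$ and $a=\nabla\phi(0)$.
Suppose that $a$ is transversal and that every limit graph at $0$ has the
Liouville property for $a$. Then $\phi$ does not touch $h$ at $0$.
\item[(ii)] Suppose that $\psi_n=\psi_n^1-\psi_n^2$ with $\psi_n^1,\psi_n^2$
convex and $L$-Lipschitz, and that for some $b\in\R^2$
\[
 \psi_n\to b\cdot x',\qquad\psi_n^1+\psi_n^2\to0
 \qquad\text{in }W^{1,\infty}_{\rm loc}(\R^2).
\]
If $h\leq0$ and $g=-\infty$ in $D$, then $h(0)<0$.
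\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be the regularized distance of $\psi_n$.
We treat both parts at once, with a weight $\varphi_1$ for the vorticity and
a weight $\varphi_2$ for the velocity.

\emph{The weights.}
In case (i), put $\kappa=0$ and $\sigma=0$.
In case (ii), put
\[
 a=(-b,1),\qquad\phi=\phi^a,\qquad\kappa=\tfrac32,\qquad
 \sigma(x)=3G(x',\rho(x)),\qquad G=F_{\psi_n^1}+F_{\psi_n^2}.
\]
The vector $a$ is transversal in this case as well. In both cases set
\[
 \varphi_1=\phi+\sigma,\qquad\varphi_2=\phi+\sigma-\kappa\rho .
\]
Then $\varphi_2\leq\varphi_1$, with equality on the graph.
We claim that
\begin{equation}\label{eq:weights}
 \varphi_i''\geq\phi'',\qquad|\nabla^4\varphi_i|\lesssim\rho^{-3},\qquad
 \nabla\varphi_1\to a,\qquad\nabla\varphi_2\to(1-\kappa)a
\end{equation}
in $D_n\cap B_r$, where the limits are uniform as $n\to\infty$ and $r\to0$.
Everything follows from \eqref{eq:rho} except the first inequality in case
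(ii).
There each $F_{\psi_n^i}$ is convex in $(x',t)$, so
$Q=G''(\tilde\xi,\tilde\xi)\geq|F_{\psi_n}''(\tilde\xi,\tilde\xi)|$.
By \eqref{eq:rho}, $|\rho''(\xi,\xi)|\leq\frac87Q$.
Since $|\partial_tG|\leq\frac14$,
\[
 \sigma''(\xi,\xi)=3Q+3\partial_tG\,\rho''(\xi,\xi)
 \geq\tfrac{15}7Q\geq\tfrac32|\rho''(\xi,\xi)| ,
\]
which proves the claim.

Define
\[
 \cU=e^{2\tau\varphi_2}|u|^2+\tau^{-2}e^{2\tau\varphi_1}|w|^2
 \quad\text{in }D_n,\qquad\cU=0\quad\text{elsewhere}.
\]
We will show that for every sufficiently small $r$, and for
$n\geq n(r)$,
\begin{equation}\label{eq:goal}
 \int_{B_r}\cU\leq\tau^C\int_{B_{3r}\setminus B_{r/2}}\cU .
\end{equation}
The implicit constants below do not depend on $r$ or $n$.

\emph{The Carleman estimate outside a thin layer.}
Take $\beta,m$ from Lemma \ref{lem:barrier} and $\mu_0$ from
\eqref{eq:test}.
For $i=1,2$ and $k=0,1$, let
\[
 \Phi=\tau\varphi_i+\beta-k\log\rho,\qquad\mu=\mu_0\tau+m,\qquad
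 O=B_{r_1}\cap D_n\cap\{\tau\rho>s_0\}.
\]
In $O$ we have $\nabla\Phi/\tau=\nabla\varphi_i+O(1/s_0)$.
If $r_1$ is small and $s_0,n$ are large, then $|\nabla\Phi|\simeq\tau$ and
the direction of $\nabla\Phi$ is close to $\pm a/|a|$.
Thus \eqref{eq:test}, \eqref{eq:barrier} and \eqref{eq:weights} give
\eqref{eq:pseudo} with a fixed $\gamma>0$.
Moreover,
\[
 \mu|\nabla\Phi|^2\simeq\tau^3+\tau^2\rho^{-2},\qquad
 |\Delta^2\Phi|+|\Delta\mu|+\mu^2\lesssim\tau^2+\tau\rho^{-3}+\rho^{-4}.
\]
Together with \eqref{eq:admissible}, this gives \eqref{eq:errors} for large
$s_0$ and $n$.
We fix $r_1$ and $s_0$, taking $s_0$ also large compared with $L$.

On $\overline{\HH_{\psi_n}}$, put
\[
 d=1+\tau\rho,\qquad\Theta(x)=e^{\beta(x+e_3/\tau)} .
\]
Since $|\nabla\beta|\lesssim1/\rho$, we have $\Theta\simeq e^\beta$ in $O$.
Integrating the same bound along a path that rises by $(2L+1)|x-y|$, moves
across and descends, we find $N_0$ such that
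\begin{equation}\label{eq:Theta}
 \Theta(y)\lesssim\jp{\tau(x-y)}^{N_0}\Theta(x).
\end{equation}
Lemma \ref{lem:Carleman} now gives, for $v\in C^\infty_c(O)$,
\begin{equation}\label{eq:layer-Carleman}
 \|\Theta d^{-k-1}e^{\tau\varphi_i}v\|\lesssim
 \tau^{-2}\|\Theta d^{-k}e^{\tau\varphi_i}(\Delta+S)v\| ,
\end{equation}
and the same estimate with $S$ replaced by $0$.

\emph{Reduction to the layer.}
Let $3r<r_1$. With a constant $s_1$ chosen below, set
\[
 I=\int_{B_r}\Theta^2d^{-4}\cU,\qquad
 E=\int_{B_{3r}\setminus B_{r/2}}\Theta^2\cU,\qquad
 J=\int_{B_r\cap\{0<\tau\rho<s_1\}}\Theta^2e^{2\tau\varphi_1}|u|^2 .
\]
Let $\zeta=\chi\,\theta(\tau\rho/s_0)$, where $\chi\in C^\infty_c(B_{2r})$
equals $1$ on $B_r$, and $\theta$ is smooth with $\theta=0$ on
$(-\infty,2]$ and $\theta=1$ on $[3,\infty)$.
For large $n$ we have $|\nabla^j\zeta|\lesssim\tau^j$, $j\leq2$.
By \eqref{eq:vorticity}, the pair
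$W=(\tau^{-1}w,\tau^{-2}\Delta u)$ solves $(\Delta+S)W=0$.
Apply \eqref{eq:layer-Carleman} to $\zeta W$ with $(i,k)=(1,0)$, and to
$\zeta u$ with $(i,k)=(2,1)$ and the zero operator.
Since $\varphi_2\leq\varphi_1$, we get
\begin{align*}
 \|\Theta d^{-1}e^{\tau\varphi_1}\zeta W\|
 &\lesssim\tau^{-2}\|\Theta e^{\tau\varphi_1}[\Delta,\zeta]W\|,\\
 \|\Theta d^{-2}e^{\tau\varphi_2}\zeta u\|
 &\lesssim\|\Theta d^{-1}e^{\tau\varphi_1}\zeta W\|
 +\tau^{-2}\|\Theta e^{\tau\varphi_2}[\Delta,\zeta]u\| .
\end{align*}
All weights vary by bounded factors over distances of order $1/\tau$.
We estimate the first commutator by \eqref{eq:interior} for $w$, using
$\Delta u=-\curl w$, and the second by \eqref{eq:interior} for $u$.
The squares of both terms are then bounded by $C\int\Theta^2\cU$, taken over
the $2/\tau$-neighborhood of $\supp\nabla\zeta$. Hence
\[
 I\lesssim E+\int_{B_r\cap\{0<\tau\rho<4s_0\}}\Theta^2\cU .
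\]
In the last integral we estimate $w$ by Lemma \ref{lem:Cacc}, with $f=Su$,
on boxes of size $Cs_0/\tau$ centered on the graph.
On these boxes $\tau(\varphi_1-\varphi_2)$ is bounded.
For a suitable $s_1=s_1(s_0,L)$ this gives
\begin{equation}\label{eq:I-by-J}
 I\leq C_1(J+E).
\end{equation}

\emph{A local inequality.}
For large $n$, the region of integration in $J$ is covered by balls
$B(y,R_0/\tau)$, where $R_0=R_0(s_1,L)$ and $y$ runs over the points of
$\partial D_n\cap B_{2r}$ with $y'\in\tau^{-1}\Z^2$.
Put $N=N_0+4$ and let $\eps>0$.
We claim that there is $R\geq R_0$ with the following property.
If $n\geq R$, if $y$ lies on the graph of $\psi_n$ with $|y|\leq1/R$, and if
$v\in H^1(B_R;\R^3)$ is a Stokes field in $\tau_n(\HH_{\psi_n}-y)$ with force
$f$, then
\begin{equation}\label{eq:local}
 \int_{B_{R_0}}|v|^2\leq\eps\int_{B_R}\jp{x}^{-2N}
 \big(e^{2(1-\kappa)a\cdot x}|v|^2+e^{2a\cdot x}|\curl v|^2\big)
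 +R\int_{B_R}|f|^2 .
\end{equation}

Otherwise there are counterexamples $v_R$, for arbitrarily large $R$, with
$\|v_R\|_{B_{R_0}}=1$.
Their weighted integrals are at most $1/\eps$, and their forces tend to zero
in $L^2$.
By Lemma \ref{lem:Cacc}, they are bounded in $H^1_{\rm loc}(\R^3)$.
Along a subsequence, the rescaled graphs converge to a limit graph
$\tilde\psi$, and $v_R\to v$ weakly in $H^1_{\rm loc}$ and strongly in
$L^2_{\rm loc}$.
The limit $v$ is a nonzero homogeneous Stokes field in $\HH_{\tilde\psi}$,
and its weighted integral over $\R^3$ is finite.
In case (i) this contradicts the Liouville property.
In case (ii) we have $\HH_{\tilde\psi}=\{a\cdot x>0\}$ and
$1-\kappa=-\frac12$, so it contradicts Lemma \ref{lem:half}(ii) after a
rotation and a dilation.

\emph{Absorption of the layer.}
Given $R$, take $r<1/(2R)$ so small, and $n$ so large, that
\[
 \big|\tau\varphi_1(y+x/\tau)-\tau\varphi_1(y)-a\cdot x\big|
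 +\big|\tau\varphi_2(y+x/\tau)-\tau\varphi_1(y)-(1-\kappa)a\cdot x\big|\leq1
\]
for every center $y$ and all $x\in B_R$ with $y+x/\tau\in D_n$.
This is possible by \eqref{eq:weights}, because $\varphi_1(y)=\varphi_2(y)$
and the two points are joined in $D_n$ by a path of length at most
$CR/\tau$. By \eqref{eq:Theta},
\[
 \Theta(y)^2\jp{x}^{-2N}\lesssim\jp{x}^{-4}\,(\Theta^2d^{-4})(y+x/\tau).
\]
Apply \eqref{eq:local} to the components of $v(x)=u(y+x/\tau)$, whose force
is $\tau^{-2}Sv$, and add the results.
Then multiply by $\Theta(y)^2e^{2\tau\varphi_1(y)}$ and sum over $y$.
As $\sum_y\jp{\tau(z-y)}^{-4}\lesssim1$ for all $z$, we obtain
\[
 J\leq\big(C_2\eps+C(R)\tau^{-4}\|S\|^2\big)(I+E).
\]
The constants $C_1$ and $C_2$ do not depend on $\eps$ or $R$.
Choose $\eps=1/(4C_1C_2)$.
Then \eqref{eq:I-by-J} and \eqref{eq:admissible} give $I\lesssim E$ for
large $n$.
On $B_{3r}\cap D_n$ the functions $\Theta$ and $d$ vary by at most a power
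of $\tau$, so \eqref{eq:goal} follows.

\emph{Conclusion.}
Let $K_r=\{r/2\leq|x|\leq3r\}$.
In case (i), \eqref{eq:goal} and \eqref{eq:Laplace} give
$(h+\phi)(0)\leq\max_{K_r}(h+\phi)$ for all small $r$.
This excludes a finite strict local maximum.
Since a touching weight can be replaced by one with a strict maximum and the
same gradient, (i) follows.

In case (ii), $\varphi_1\to\phi^a$ and
$\varphi_2\to\phi^a-\frac32a\cdot x$ uniformly on $D_n\cap B_{3r}$.
For small $r$ we have $\phi^a-\frac32a\cdot x\leq-|x|^2$ on
$\overline D\cap K_r$.
Also $g=-\infty$ off the plane $\partial D$, while on this plane $g\leq0$
and $\phi^a=-|x|^2$.
Thus \eqref{eq:goal} and \eqref{eq:Laplace} give $h(0)\leq-r^2/4$.
\end{proof}

If $\nabla'\psi_n$ converges uniformly to a constant near a boundary point,
all limit graphs there are linear.
Proposition \ref{prop:boundary}(i) and a rotated form of Lemma
\ref{lem:half}(i) then give the following.

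\begin{cor}[Faces]\label{cor:face}
Let $x_0\in\partial D$, and suppose that $\nabla'\psi_n\to b$ in $L^\infty$
near $x_0'$, where $b$ is constant.
Then no test weight with $\nabla\phi(x_0)\cdot(-b,1)>0$ touches $h$ at $x_0$.
\end{cor}

\subsection{Cylinders}

An edge may be rounded or split at the scale $1/\tau_n$.
Its limit graphs are therefore general cylinders and not only wedges.

\begin{prop}[Liouville theorem in a cylinder]\label{prop:cylinder}
Let $\psi(x')=f(x_1)$, where $f$ is Lipschitz and $f'(t)$ has essential
limits $b_\pm$ as $t\to\pm\infty$.
Then $\psi$ has the Liouville property for $a=e_3$.
\end{prop}

\begin{proof}
We may assume $f(0)=0$.
Let $v$ be a homogeneous Stokes field in $\HH_\psi$ with
$\|v\|_{B(x,1)}\lesssim\jp{x}^Ne^{-x_3}$.
This allows exponential growth where $x_3<0$.
We first show that $v$ in fact decays exponentially away from the
$x_2$-axis.

\emph{The profile at infinity.}
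The $\ell^2(\Z)$-valued Stokes field
\[
 U(x)=\big(\jp{j}^{-N-1}v(x+je_2)\big)_{j\in\Z}
\]
obeys the same bound as $v$.
It also satisfies $|U(x+je_2)|\lesssim\jp{j}^{N+1}|U(x)|$.
The choices
\[
 u_n(x)=U(nx),\qquad\tau_n=n,\qquad S_n=0,\qquad\psi_n(x')=f(nx_1)/n
\]
define an admissible sequence.
Its limit $D$ is the wedge above the function equal to $b_\pm x_1$ for
$\pm x_1\geq0$.
Its profile satisfies $h\leq-x_3$ and is independent of $x_2$.
Moreover, $h$ is positively homogeneous of degree one.
Indeed, if $s>0$ and $l=\lfloor ns\rfloor$, then
$nB(sx,r)\subset lB(x,2r/s)$ for large $n$.
This gives $h(sx)\leq sh(x)$ for all $s>0$, and hence equality.

We claim that $h<0$ off the $x_2$-axis.
Suppose instead that $h\geq0$ at some point off the axis.
This point lies in $\overline D$ and has $x_3\leq0$, so $x_1\neq0$.
By symmetry we may assume $x_1>0$, and then $b_+\leq0$.
With $s=(1+b_+^2)^{1/2}$, introduce the orthogonal coordinates
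\[
 y_1=(x_1+b_+x_3)/s,\qquad y_2=(x_3-b_+x_1)/s .
\]
The point lies in $Q=\{y_1>0,\ y_2\geq0\}$.
On $Q$ we have $x_1>0$ and $h\leq(|b_+|y_1-y_2)/s$.
Near each point of $Q$, the set $\overline D$ coincides with $Q$.
For $y=(y_1,y_2)$, put
\[
 \phi_t=\frac{y_2+|y|}{3s}-ty_1 .
\]
On the half-line $\{y_1=1,\ y_2\geq0\}$, the function $h+\phi_0$ is positive
somewhere and tends to $-\infty$.
It therefore attains a maximum $t>0$ at some point $y^*$.
By homogeneity $h+\phi_t\leq0$ on $Q$, so $\phi_t$ touches $h$ at $y^*$.
With $y^\perp=(-y_2,y_1)$,
\[
 \phi_t''=\frac{y^\perp\otimes y^\perp}{3s|y|^3}\geq0,\qquad
 \nabla\phi_t\cdot y^\perp=\frac{y_1}{3s}+ty_2>0,\qquad
 \partial_{y_2}\phi_t>0 .
\]
Thus $\phi_t$ is a test weight at $y^*$.
This contradicts Lemma \ref{lem:interior} if $y_2^*>0$, and Corollary
\ref{cor:face} if $y_2^*=0$. The claim is proved.

Apply \eqref{eq:Laplace} on
$\{|x_2|\leq1,\ \frac12\leq|(x_1,x_3)|\leq2\}$ and return to the components
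of $U$. For some $c>0$ we get
\begin{equation}\label{eq:cyl-decay}
 \|v\|_{B(x,1)}\lesssim\jp{x_2}^{N+1}e^{-c|(x_1,x_3)|},\qquad x\in\R^3 .
\end{equation}

\emph{The energy.}
Let $e(R)=\|\nabla v\|_{P_R}^2$ for $R\geq1$.
Lemma \ref{lem:Cacc} gives $e(R)\lesssim R^{-2}\|v\|_{P_{2R}}^2$, so $e$
grows at most polynomially.
By \eqref{eq:cyl-decay}, the integral of $|v|^2$ over the part of $P_{2R}$
where $|(x_1,x_3)|>\sqrt R$ is bounded.
The rest of $P_{2R}$ lies within vertical distance $2L\sqrt R$ of the graph.
By Poincar\'e's inequality on vertical segments, it contributes at most
$CR\,e(2R)$. Consequently
\[
 e(R)\lesssim R^{-1}\big(e(2R)+1\big).
\]
Each use of this inequality lowers the growth exponent by one, until
$e(R)\lesssim1/R$.
Since $e$ is nondecreasing, $\nabla v=0$, and so $v=0$.
\end{proof}

\section{A bounded DC domain}\label{sec:bounded}

From now on $\Omega$ is a bounded connected DC domain.
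Cover $\partial\Omega$ by finitely many charts of the form \eqref{eq:DC}.
We call $z\in\partial\Omega$ a \emph{vertex} if, in one of these charts, the
subdifferential
\[
 \partial(\psi^1+\psi^2)(z')=\partial\psi^1(z')+\partial\psi^2(z')
\]
has nonempty interior in $\R^2$.
If $\xi$ lies in this interior, then $z'$ is the only minimizer of
$\psi^1+\psi^2-\xi\cdot x'$.
The interiors belonging to different points are therefore disjoint, and
there are at most countably many vertices.

We use three facts from \cite[Sections 23--24]{Ro}.
The subdifferential of a finite convex function is upper semicontinuous.
The directional derivative at a point is the support function of the
subdifferential there.
Finally, if convex functions converge to a function that is affine on an
open set, then their subgradients converge locally uniformly on that set.

\subsection{Faces and edges}

When we work at a boundary point, we move it to the origin of its chart and
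normalize $\psi^1(0)=\psi^2(0)=0$.
The domains $D_j=j\Omega$ are then of graph type, with
$\psi_j=j\psi(\cdot/j)$.
Their limit $D$ is the tangent cone of $\Omega$ at the point.

\begin{lem}[Passage to the tangent cone]\label{lem:zoom}
Consider an admissible sequence in $\Omega$ with $h\leq0$ and $h(0)=0$,
where $0\in\partial\Omega$.
Let $f\in\{h,g\}$, and suppose that $f<0$ in $\Omega$.
Then there is an admissible sequence in the domains $j\Omega$ whose
corresponding profiles satisfy
\[
 \tilde h\leq0,\qquad\tilde h(0)=0,\qquad\tilde f=-\infty\quad\text{in }D .
\]
\end{lem}

\begin{proof}
Let $K_j=\{x\in\Omega:\dist(x,\partial\Omega)\geq j^{-2}\}$, and choose
$\eps_j>0$ with $f\leq-2\eps_j$ on $K_j$. Put
\[
 \tilde u_j(x)=u_n(x/j),\qquad\tilde S_j=j^{-2}S_n,\qquad
 \tilde\tau_j=\eps_j\tau_n/j,
\]
where $n=n(j)$ is to be chosen.
Let $\tilde U_j=\tilde u_j$ if $f=h$, and $\tilde U_j=\curl\tilde u_j$ if
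$f=g$.
For fixed $j$ and all large $n$, \eqref{eq:admissible} and
\eqref{eq:Laplace} give
\begin{gather*}
 \tilde\tau_j\geq j,\qquad\|\tilde S_j\|\leq\tilde\tau_j^2/j,\qquad
 \|[\tilde S_j^*,\tilde S_j]\|\leq\tilde\tau_j^3/j,\\
 \|\tilde u_j\|\leq e^{\tilde\tau_j/j},\qquad
 \|\tilde U_j\|_{jK_j}\leq e^{-j\tilde\tau_j}.
\end{gather*}
Since $h(0)=0$, we also have
$\|\tilde u_j\|_{B_{1/j}}\geq e^{-\tilde\tau_j/j}$ for infinitely many $n$.
Choose $n(j)$ so that all these inequalities hold.
Every compact subset of $D$ lies in $jK_j$ for large $j$, and the lemma
follows.
\end{proof}

\begin{prop}\label{prop:Z}
Consider an admissible sequence in $\Omega$ with $h\leq0$, and suppose that
$g<0$ at some point of $\Omega$.
Then the compact set $Z=\{h=0\}$ consists of vertices.
\end{prop}

\begin{proof}
\emph{Interior points.}
By Lemma \ref{lem:interior}, $g<0$ in $\Omega$.
Choose a boundary point at which $\psi^1$ and $\psi^2$ are both
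differentiable, and take it as the origin.
Subtracting the same linear function from both, we may assume
$\nabla'(\psi^1+\psi^2)(0)=0$.
The functions $j\psi^i(\cdot/j)$ then satisfy the hypotheses of Proposition
\ref{prop:boundary}(ii).
If $h(0)=0$, Lemma \ref{lem:zoom} with $f=g$ would contradict that
proposition. So $h(0)<0$.
By upper semicontinuity $h<0$ at some point of $\Omega$, and Lemma
\ref{lem:interior} gives $h<0$ in $\Omega$.

\emph{Boundary points.}
Suppose now that $0\in Z$ is a boundary point which is not a vertex.
After a rotation of the $x'$-plane, $\partial\psi^1(0)$ and
$\partial\psi^2(0)$ lie in lines parallel to $e_1$.
Hence there is $b\in\R$ with
\begin{equation}\label{eq:edge}
 \partial_2\psi_j\to b\qquad\text{in }L^\infty_{\rm loc}(\R^2).
\end{equation}
The limits of $j\psi^i(\cdot/j)$ are linear on each half-plane
$\{\pm x_1>0\}$.
Thus $\partial D$ consists of two half-planes, possibly coplanar, joined
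along the line $\Gamma=\{x_1=0,\ x_3=bx_2\}$.
Corollary \ref{cor:face} applies at every point of
$\partial D\setminus\Gamma$.
Let $\tilde h$ be the profile given by Lemma \ref{lem:zoom} with $f=h$, so
that $\tilde h=-\infty$ off $\partial D$.

We first show that $\tilde h=-\infty$ on $\partial D\setminus\Gamma$.
Let $x_0$ be a point of this set, with inner unit normal $\nu$.
On a small closed ball $\overline B(x_0,r)$ disjoint from $\Gamma$, the
function $\phi=\phi^\nu(\cdot-x_0)$ is a test weight and
$\partial_\nu\phi>0$.
On the part of $\partial D$ in this ball, $\phi=-|x-x_0|^2$.
If $\tilde h(x_0)>-\infty$, choose $M>0$ with $-Mr^2<\tilde h(x_0)$.
Then $M\phi$ touches $\tilde h$ at a point of $\partial D\cap B(x_0,r)$,
contrary to Corollary \ref{cor:face}.

Thus $\tilde h=-\infty$ off $\Gamma$.
The vector $a=(0,-b,1)$ is orthogonal to $\Gamma$, so $\phi^a=-|x|^2$ on
$\Gamma$, and $\phi^a$ touches $\tilde h$ at $0$.
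By \eqref{eq:edge},
\[
 a\cdot(-\nabla'\psi_j,1)=1+b\,\partial_2\psi_j\to1+b^2 ,
\]
so $a$ is transversal.
Every limit graph is a difference of convex Lipschitz functions, and by
\eqref{eq:edge} it has the form $q(x_1)+bx_2$.
In particular $q'$ has limits at $\pm\infty$.
The region above this graph is $\{a\cdot x>q(x_1)\}$.
After a rotation about the $x_1$-axis and a dilation, Proposition
\ref{prop:cylinder} gives the Liouville property for $a$.
This contradicts Proposition \ref{prop:boundary}(i).
\end{proof}

\subsection{Sums of eigenfunctions}

It suffices to prove $\|u\|\leq e^{C\lambda}\|u\|_{L^1(\omega)}$ for integers
$\lambda\geq1$ and $u\in X_{\lambda^2}$.
Fields in $V$ are extended by zero to $\R^3$.
For $k\geq0$, define
\[
 b_k=2\lambda^2\min\Big\{1,\frac{k+1}\lambda\Big\}^{1/2},\qquad
 c_0=1,\qquad c_{k+1}=\frac{c_k}{b_k},\qquad(Sz)_k=b_kz_{k+1}.
\]
The operators $SS^*$ and $S^*S$ are diagonal, with entries $b_k^2$ and
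$b_{k-1}^2$, where $b_{-1}=0$.
Since $\lambda^\lambda/\lambda!\leq e^\lambda$, we have
\begin{equation}\label{eq:shift}
 \|S\|\leq2\lambda^2,\qquad\|[S^*,S]\|\leq4\lambda^3,\qquad
 1\leq(2\lambda^2)^kc_k\leq e^{\lambda/2}.
\end{equation}
For $u\in X_{\lambda^2}$ with $\|u\|=1$, the sequence
$\mathbf u=(c_kA^ku)_{k\geq0}$ is a Stokes field in $\Omega$ with force
$S\mathbf u$, and
\begin{equation}\label{eq:tail}
 \|c_kA^ku\|+\lambda^{-1}\|\nabla(c_kA^ku)\|\leq2^{1-k}e^{\lambda/2}.
\end{equation}

\begin{lem}\label{lem:lift}
Suppose that $u_n\in X_{\lambda_n^2}$ satisfy
\begin{equation}\label{eq:contra}
 \|u_n\|=1,\qquad\|u_n\|_{L^1(\omega)}\leq e^{-n\lambda_n}.
\end{equation}
Then there are numbers $\tau_n$ with $\tau_n/\lambda_n\to\infty$ for which
$(\mathbf u_n)$ is admissible in $\Omega$, with $h\leq0$ everywhere and
$g\leq-1$ on a ball in $\Omega$.
\end{lem}

\begin{proof}
We begin with the interior analyticity argument of \cite[Section 2.1]{CSZ}.
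Choose a ball with $B(x_0,4R)\subset\Omega$ and $|\omega\cap B(x_0,R)|>0$.
Write $u=u_n$ and $\lambda=\lambda_n$.
The field $\curl(\cosh(s\sqrt A)u)$ is harmonic in
$(s,x)\in(-1,1)\times\Omega$, with $L^2$ norm at most $C\lambda e^\lambda$.
Since $\Delta u=-\curl\curl u$, interior analytic estimates for the Laplace
and Poisson equations give
\begin{equation}\label{eq:analytic}
 |\partial^\alpha u|\leq MC^{|\alpha|}|\alpha|!
 \quad\text{in }B(x_0,2R),\qquad M=e^{C\lambda}.
\end{equation}
By Vessella's theorem \cite{Ve} (see also \cite[Theorem 4]{AEWZ}), any
function satisfying the derivative bounds in \eqref{eq:analytic} obeys
\[
 \sup_{B(x_0,R)}|u|\lesssim\|u\|_{L^1(\omega\cap B(x_0,R))}^\theta
 M^{1-\theta},
\]
where $\theta\in(0,1)$ and the constant are independent of $u$ and $M$.
By \eqref{eq:analytic}, $u$ also extends holomorphically, with bound $CM$,
to a fixed complex neighborhood of $B(x_0,R)$.
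Apply the two-constants theorem on complex lines and then Cauchy's
inequalities.
On a smaller ball $B_*$, and with a smaller $\theta>0$, we get
\[
 \sup_{B_*}|\partial^\alpha u|\leq
 e^{(C-\theta n)\lambda}C^{|\alpha|}|\alpha|! .
\]

Now $\curl A^ku=(-\Delta)^k\curl u$ in $\Omega$. Fix $K\geq1$.
We use the last estimate and \eqref{eq:shift} for $k\leq K\lambda$, and
\eqref{eq:tail} for $k>K\lambda$. This gives
\[
 \|\curl\mathbf u_n\|_{B_*}\leq
 e^{(C(K)-\theta n)\lambda_n}+e^{C\lambda_n}2^{-K\lambda_n},
\]
where the constant in the last term is independent of $K$.
Hence $\lambda_n^{-1}\log\|\curl\mathbf u_n\|_{B_*}\to-\infty$.
Choose $\tau_n$ with $\tau_n/\lambda_n\to\infty$ and
$\|\curl\mathbf u_n\|_{B_*}\leq e^{-\tau_n}$ for large $n$.
The remaining assertions follow from \eqref{eq:shift} and \eqref{eq:tail}.
\end{proof}

\subsection{The vertices}

\begin{proof}[Proof of Theorem \ref{thm:main}]
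If the theorem fails, there is a sequence satisfying \eqref{eq:contra}.
By Lemma \ref{lem:lift} and Proposition \ref{prop:Z}, the profile $h$ of
$(\mathbf u_n)$ is negative outside a countable compact set
$Z\subset\partial\Omega$.
We will deduce that $\|u_n\|\to0$, which is absurd.

\emph{The associated waves.}
Put
\[
 z_n(t)=\cos(t\sqrt A)u_n=\sum_{k\geq0}\frac{(-t^2)^k}{(2k)!}A^ku_n .
\]
Then $\partial_t^2z_n-\Delta z_n+\nabla p_n=0$ in $\Omega$, with
$p_n(t)\in L^2(\Omega)$, and
$\|\partial_tz_n\|+\|\nabla z_n\|\leq2\lambda_n$.
Let $K$ be a compact set disjoint from $Z$, and let $T>0$.
By \eqref{eq:Laplace} and \eqref{eq:shift}, for some $c>0$ and all large $n$,
\[
 \|A^ku_n\|_K+\|\nabla A^ku_n\|_K\leq(2\lambda_n^2)^ke^{-2c\tau_n},
 \qquad k\geq0 .
\]
Summing the series and using $\lambda_n=o(\tau_n)$, we find for large $n$
\begin{equation}\label{eq:wave-small}
 \sup_{0\leq t\leq T}\ \sum_{j=0}^2
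 \big(\|\partial_t^jz_n\|_K+\|\nabla\partial_t^jz_n\|_K\big)
 \leq e^{-c\tau_n}.
\end{equation}
In particular $\|u_n\|_K\to0$.
By compactness, it remains to show that $u_n\to0$ in $L^2$ near each point
of $Z$.

\emph{Localization.}
Take a point of $Z$ as the origin of its chart.
Since $Z$ is countable and closed, there are arbitrarily small $0<r_1<r_2$
such that $K=\overline{P_{r_2}}\setminus P_{r_1}$ is disjoint from $Z$.
The set $O=\Omega\cap(P_{r_2}\setminus\overline{P_{r_1}})$ is a connected
Lipschitz domain.
Normalize $p_n(t)$ to have mean zero on $O$.
By \eqref{eq:Necas} and \eqref{eq:wave-small},
$\|p_n\|_O\lesssim e^{-c\tau_n}$.

Choose $\chi\in C^\infty_c(P_{r_2})$ with $\chi=1$ near
$\overline{P_{r_1}}$, and set $v=\chi z_n$ and $q=\chi p_n$. Then
\begin{equation}\label{eq:local-wave}
 v_{tt}-\Delta v+\nabla q=F,\qquad\div v=G\qquad\text{in }\Omega,
\end{equation}
where
\[
 F=p_n\nabla\chi-2\nabla\chi\cdot\nabla z_n-z_n\Delta\chi,\qquad
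 G=\nabla\chi\cdot z_n .
\]
Both $F$ and $G$ vanish outside $O$. Uniformly for $0\leq t\leq T$,
\begin{equation}\label{eq:errors-wave}
 \|F\|_O+\|G\|_{H^1(\R^3)}+\|G_t\|+\|q\|_O\lesssim e^{-c\tau_n},\qquad
 \|v_t\|+\|v\|_{H^1(\R^3)}\lesssim\lambda_n .
\end{equation}

\emph{The virial inequality.}
Let $X=(x+e_3)\cdot\nabla$ and
$v^\eps(x)=v(-e_3+e^{-\eps}(x+e_3))$.
If $r_2$ is small, the vector $x+e_3$ lies in the cone $\{y_3>L|y'|\}$ for
all $x\in\overline{P_{r_2}}$.
For small $\eps>0$, dilation by $e^\eps$ about $-e_3$ therefore maps
$\overline\Omega\cap\supp\chi$ into $\Omega$.
Thus $v^\eps\in H^1_0(\Omega)$.
As $\|\nabla v^\eps\|=e^{\eps/2}\|\nabla v\|$, the Cauchy--Schwarz inequality
gives
\[
 \int\nabla v:\nabla(v^\eps-v)\leq(e^{\eps/2}-1)\|\nabla v\|^2 .
\]
When $\eps\downarrow0$, the field $(v^\eps-v)/\eps$ tends to $-Xv$ in $L^2$,
and its divergence tends to $-(X+1)G$ in $L^2$.
Testing \eqref{eq:local-wave} with this field, we obtain
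\[
 \int v_{tt}\cdot Xv\leq\tfrac12\|\nabla v\|^2
 +\int_O F\cdot Xv+\int_O q\,(X+1)G .
\]
By \eqref{eq:errors-wave}, the last two integrals are $o(1)$ as
$n\to\infty$, uniformly on $[0,T]$.
Testing \eqref{eq:local-wave} with $v$ and with $v_t$ gives, in the same
way,
\[
 \int v_{tt}\cdot v=-\|\nabla v\|^2+o(1),\qquad\cE'=o(1),\qquad
 \cE=\tfrac12\big(\|v_t\|^2+\|\nabla v\|^2\big).
\]
Let $\cM=\int v_t\cdot(Xv+v)$.
Since $\int v_t\cdot Xv_t=-\frac32\|v_t\|^2$, these estimates yield
\[
 \cM'\leq-\cE+o(1)=-\cE(0)+o(1)\qquad\text{on }[0,T].
\]
We have $\cM(0)=0$.
Poincar\'e's inequality gives $|\cM|\leq C_*\cE$, with $C_*$ independent of
$T$ and $n$. Integrating over $[0,T]$, we get
\[
 T\cE(0)\leq C_*\cE(0)+o(1).
\]
The choice $T=C_*+1$ shows that $\cE(0)\to0$, and hence
$\|\chi u_n\|\to0$.
So $u_n\to0$ in $L^2$ near every point of $Z$.
Therefore $\|u_n\|\to0$, which contradicts \eqref{eq:contra}.
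\end{proof}

\begin{thebibliography}{99}

\bibitem{AEWZ}
J.~Apraiz, L.~Escauriaza, G.~Wang, and C.~Zhang.
Observability inequalities and measurable sets.
\emph{J. Eur. Math. Soc.}, 16:2433--2475, 2014.

\bibitem{BS}
R.~M. Brown and Z.~Shen.
Estimates for the Stokes operator in Lipschitz domains.
\emph{Indiana Univ. Math. J.}, 44:1183--1206, 1995.

\bibitem{CS}
F.~W. Chaves-Silva.
A hyperbolic system and the cost of null controllability for the Stokes
system. arXiv:1306.5217, 2013.

\bibitem{CFS}
F.~W. Chaves-Silva, M.~G. Ferreira-Silva, and D.~A. Souza.
Optimal cost for the null controllability of the Stokes system with controls
having $n-1$ components and applications. arXiv:2512.04721, 2025.

\bibitem{CL}
F.~W. Chaves-Silva and G.~Lebeau.
Spectral inequality and optimal cost of controllability for the Stokes
system.
\emph{ESAIM Control Optim. Calc. Var.}, 22:1137--1162, 2016.

\bibitem{CSZ}
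F.~W. Chaves-Silva, D.~A. Souza, and C.~Zhang.
Observability inequalities on measurable sets for the Stokes system and
applications.
\emph{SIAM J. Control Optim.}, 58, 2020. arXiv:1708.07165.

\bibitem{FGIP}
E.~Fern\'andez-Cara, S.~Guerrero, O.~Yu. Imanuvilov, and J.-P. Puel.
Local exact controllability of the Navier--Stokes system.
\emph{J. Math. Pures Appl.}, 83:1501--1542, 2004.

\bibitem{Ga}
G.~P. Galdi.
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations. Steady-State Problems}.
Springer, second edition, 2011.

\bibitem{GM}
M.~Giaquinta and G.~Modica.
Non linear systems of the type of the stationary Navier--Stokes system.
\emph{J. Reine Angew. Math.}, 330:173--214, 1982.

\bibitem{HS}
V.~Hern\'andez-Santamar\'ia.
A Lebeau--Robbiano approach to the controllability of the Boussinesq system
with a reduced number of controls. arXiv:2608.12815, 2026.

\bibitem{Ho}
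L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators IV}.
Springer, 1985.

\bibitem{Im}
O.~Yu. Imanuvilov.
Remarks on exact controllability for the Navier--Stokes equations.
\emph{ESAIM Control Optim. Calc. Var.}, 6:39--72, 2001.

\bibitem{JL}
D.~Jerison and G.~Lebeau.
Nodal sets of sums of eigenfunctions.
In \emph{Harmonic Analysis and Partial Differential Equations},
pages 223--239. Univ. Chicago Press, 1999.

\bibitem{KT}
H.~Koch and D.~Tataru.
Carleman estimates and unique continuation for second-order elliptic
equations with nonsmooth coefficients.
\emph{Comm. Pure Appl. Math.}, 54:339--360, 2001.

\bibitem{LdT}
K.~Le~Balc'h and L.~de~Teresa.
The Kalman rank condition and the optimal cost for the null-controllability
of coupled Stokes systems. arXiv:2502.03690, 2025.

\bibitem{LR}
G.~Lebeau and L.~Robbiano.
Contr\^ole exact de l'\'equation de la chaleur.
\emph{Comm. Partial Differential Equations}, 20:335--356, 1995.

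\bibitem{LZ}
G.~Lebeau and E.~Zuazua.
Null-controllability of a system of linear thermoelasticity.
\emph{Arch. Rational Mech. Anal.}, 141:297--329, 1998.

\bibitem{Li}
G.~M. Lieberman.
Regularized distance and its applications.
\emph{Pacific J. Math.}, 117:329--352, 1985.

\bibitem{LTT}
Y.~Liu, T.~Takahashi, and M.~Tucsnak.
Single input controllability of a simplified fluid-structure interaction
model.
\emph{ESAIM Control Optim. Calc. Var.}, 19:20--42, 2013.

\bibitem{Mi}
L.~Miller.
A direct Lebeau--Robbiano strategy for the observability of heat-like
semigroups.
\emph{Discrete Contin. Dyn. Syst. Ser. B}, 14:1465--1485, 2010.

\bibitem{MW}
M.~Mitrea and M.~Wright.
Boundary value problems for the Stokes system in arbitrary Lipschitz
domains.
\emph{Ast\'erisque}, 344, 2012.

\bibitem{Mo}
C.~S. Morawetz.
The decay of solutions of the exterior initial-boundary value problem for
the wave equation.
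\emph{Comm. Pure Appl. Math.}, 14:561--568, 1961.

\bibitem{Ro}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem{Sa}
G.~Savar\'e.
Regularity results for elliptic equations in Lipschitz domains.
\emph{J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{Ve}
S.~Vessella.
A continuous dependence result in the analytic continuation problem.
\emph{Forum Math.}, 11:695--703, 1999.

\end{thebibliography}
\end{document}
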